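\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Sch}{\mathsf{P}}
\newcommand{\Cot}{\mathsf{C}}
\newcommand{\Wl}{\mathsf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The variational status of $\s_k$]{A rank one test for the
variational status of the $\s_k$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branson and Gover proved that, on a closed Riemannian $n$-manifold and
for $3\le k\le n$, the curvature $\s_k(\Sch)$ is variational exactly in
the locally flat conformal classes. We give a short proof which treats
all $k$ at once. At a point where the Schouten tensor is the projection
onto a hyperplane, the obstruction to an action is $\binom{n-3}{k-3}$
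times a contraction of the Cotton tensor with the normal. The proof is
valid in every signature.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The $\s_k$-Yamabe problem, introduced by Viaclovsky \cite{V}, asks for a
metric in a given conformal class on which $\s_k(\Sch)$ is constant. Here
$\Sch$ is the Schouten tensor and $\s_k$ is the $k$th elementary
symmetric function of its eigenvalues. It matters whether this equation
comes from an action; for instance, that is a hypothesis of the existence
theorem of Sheng, Trudinger and Wang \cite{STW}. Actions exist when
$k\le2$ and when the class is locally flat \cite{V,BV}. Branson and Gover
\cite{BG} showed that there are no other cases. Their theorem is the
Riemannian case of the following.

\begin{thm}\label{all}
Let $\cC$ be a conformal class, of any signature, on a closed
$n$-manifold $M$, and let $3\le k\le n$. Then $\s_k(\Sch)$ is variational
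in $\cC$ if and only if $\cC$ is locally flat.
\end{thm}

An action exists precisely when a natural vector field $V_k$, the
divergence of a Newton tensor, is zero for every metric in $\cC$. The
substance of the theorem is that this forces the Cotton tensor $\Cot$ to
vanish. In \cite{BG} that implication takes three steps. The general case
is reduced to $k=3$, by a homogeneity argument and a contraction lemma
for skew products. The equation $V_3=0$ is then differentiated, giving a
relation between $|\Cot|^2$ and a contraction of $\Sch\otimes\nabla\Cot$.
Finally the latter term is removed by a conformal normal scale, and the
positivity of the metric is used.

We replace these three steps by one substitution. If at some point $\Sch$
is the orthogonal projection onto $u^\perp$, where $g(u,u)=1$, then at
that point
\[
\sum_k t^k\,V_k^b=t^3(1+t)^{n-3}\,\Cot^b{}_{cd}u^cu^d .
\]
The powers of $t$ on the right are exactly those with $3\le k\le n$, and
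any $u$ can be arranged by a conformal change which does not alter $\Cot$
at the point. So $\Cot$ can be read off linearly from any one of these
$V_k$. No special case comes first, $\Cot$ is never differentiated, and
no skew products need be expanded. As no norm is taken, the signature
plays no role.

The rest of the argument is due to others. The criterion of
Lemma~\ref{crit} is that of \cite{BG} (see also \cite[\S2.4]{STW}); we
prove it here, using the homotopy formula that Brendle and Viaclovsky
\cite{BV} applied to $\s_{n/2}$. The idea of adjusting the $2$-jet of the
conformal factor at a point, and the final passage from the Cotton tensor
to the Weyl tensor, are also in \cite{BG}. Lemma~\ref{cof} is the
classical computation of the divergence of a cofactor matrix (the Piola
identity); compare \cite{R} and \cite[\S2]{GS}. Case \cite{C1,C2} has
proved analogues of the Branson--Gover theorem for weighted manifolds,
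starting from the same criterion.

\section{Background}\label{back}

Throughout, $M$ is closed and $n\ge3$. We use abstract indices, raised
and lowered with the metric $g$, and write $\w_a=\nabla_a\w$ and
$\w_{ab}=\nabla_a\nabla_b\w$ for a function $\w$. The Schouten and Cotton
tensors are
\[
\Sch=\frac1{n-2}\Bigl(\mathsf{Ric}-\frac{\mathsf{Scal}}{2(n-1)}\,g\Bigr),
\qquad
\Cot_{abc}=\nabla_a\Sch_{bc}-\nabla_b\Sch_{ac},
\]
and $\Wl$ is the Weyl tensor. We have
\begin{equation}\label{sym}
\Cot_{abc}=-\Cot_{bac},\qquad
\Cot_{abc}+\Cot_{bca}+\Cot_{cab}=0,\qquad
g^{bc}\Cot_{abc}=0 .
\end{equation}
The first two identities are immediate and the third is the contracted
Bianchi identity.

We quote only two classical facts, both valid in any signature and both
used in \cite{BG} as well. First, if $\widehat g=e^{2\w}g$ then
\begin{equation}\label{laws}
\begin{split}
\widehat\Sch_{ab}&=\Sch_{ab}-\w_{ab}+\w_a\w_b-\tfrac12\w^c\w_c\,g_{ab},\\
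\widehat\Cot_{abc}&=\Cot_{abc}-\Wl_{abc}{}^d\,\w_d ;
\end{split}
\end{equation}
see for example \cite[\S\S1--2]{G}. (The sign in front of $\Wl$ depends
on conventions and will not matter.) Second, by the Weyl--Schouten
theorem \cite[\S28]{E}, a metric is locally conformally flat if and only
if both $\Wl$ and $\Cot$ vanish.

Regard $\Sch$ as an endomorphism of $TM$. For small real $t$ put
\[
A=\Id+t\Sch,\qquad S=A^{-1}.
\]
The functions $\s_k=\s_k(\Sch)$ and the symmetric \emph{Newton tensors}
$T_k^{ab}=\partial\s_k/\partial\Sch_{ab}$ are given by
\begin{equation}\label{gen}
\sum_{k=0}^n t^k\s_k=\det A,\qquad
\sum_{k=1}^n t^k\,T_k^{ab}=t\,(\det A)\,S^{ab}.
\end{equation}
The second formula follows from the first by Jacobi's rule for
differentiating a determinant. (Our $T_k$ is often indexed by $k-1$.) Set
\[
V_k^b=\nabla_aT_k^{ab}.
\]

As in \cite{BG}, we call $\s_k$ \emph{variational} in $\cC$ if it has an
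\emph{action}, that is, a function $\cF:\cC\to\mathbb R$ such that
\[
\frac{d}{d\e}\Big|_{\e=0}\cF(e^{2\e\w}g)=\alpha_g(\w),
\qquad\text{where}\quad
\alpha_g(\w):=\int_M\w\,\s_k\,dv_g ,
\]
for all $g\in\cC$ and $\w\in C^\infty(M)$.

\begin{lem}\label{crit}
The curvature $\s_k$ is variational in $\cC$ if and only if $V_k=0$ for
every metric in $\cC$.
\end{lem}

\begin{proof}
Let $H_g(\eta,\w)=\frac{d}{d\e}\big|_{\e=0}\,\alpha_{e^{2\e\w}g}(\eta)$.
By \eqref{laws}, the variation of $\s_k$ in the direction $\w$ is
$-2k\w\s_k-T_k^{ab}\w_{ab}$, while that of $dv_g$ is $n\w\,dv_g$. One
integration by parts gives
\begin{equation}\label{hess}
H_g(\eta,\w)=\int_M\bigl((n-2k)\s_k\,\eta\w+T_k^{ab}\eta_a\w_b\bigr)dv_g
+B(\eta,\w),
\end{equation}
where $B(\eta,\w)=\int_M\eta\,V_k^b\w_b\,dv_g$. The integral displayed in
\eqref{hess} is symmetric in $\eta$ and $\w$.

Suppose that $\cF$ is an action. The function
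$(r,s)\mapsto\cF(e^{2r\eta+2s\w}g)$ has smooth first partial derivatives,
so its mixed partials agree. Hence $H_g$ is symmetric, and so is $B$. By
the Leibniz rule,
\[
2B(\eta,\w)=B(\eta,\w)+B(\w,\eta)=B(1,\eta\w)=B(\eta\w,1)=0 .
\]
Since $\eta$ and $\w$ are arbitrary, $V_k=0$.

Conversely, suppose that $V_k=0$ throughout $\cC$, so that every $H_g$ is
symmetric. Fix $g_0\in\cC$. For $\phi\in C^\infty(M)$ write
$g_s=e^{2s\phi}g_0$ and define
\begin{equation}\label{homotopy}
\cF(e^{2\phi}g_0)=\int_0^1\alpha_{g_s}(\phi)\,ds .
\end{equation}
The derivative of this in the direction $\w$ is
\[
\int_0^1\bigl(\alpha_{g_s}(\w)+sH_{g_s}(\phi,\w)\bigr)ds
=\int_0^1\frac{d}{ds}\bigl(s\,\alpha_{g_s}(\w)\bigr)ds
=\alpha_{g_1}(\w),
\]
because $\frac{d}{ds}\alpha_{g_s}(\w)=H_{g_s}(\w,\phi)$. Thus $\cF$ is an
action.
\end{proof}

\subsection{The main computation}\label{main}

All the $V_k$ can be found together.

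\begin{lem}\label{cof}
For every metric and all small $t$,
\begin{equation}\label{div}
\sum_{k=1}^n t^k\,V_k^b=t^2(\det A)\,S^{ab}S^{cd}\,\Cot_{acd}.
\end{equation}
\end{lem}

\begin{proof}
The rules for differentiating a determinant and an inverse give
\[
\nabla_a\det A=t\,(\det A)\,S^{cd}\,\nabla_a\Sch_{cd},
\qquad
\nabla_cS^{cb}=-t\,S^{cd}\,(\nabla_c\Sch_{da})\,S^{ab}.
\]
So the divergence of the second formula in \eqref{gen} is
\[
\sum_{k=1}^n t^k\,V_k^b
=t^2(\det A)\,S^{ab}S^{cd}\,(\nabla_a\Sch_{cd}-\nabla_c\Sch_{ad}).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
If $\cC$ is locally flat then each of its metrics has $\Cot=0$, and hence
$V_k=0$ by \eqref{div}. So $\s_k$ is variational, by Lemma~\ref{crit}.

Now suppose that $\s_k$ is variational. Take any $g\in\cC$, any $p\in M$
and any $u\in T_pM$ with $g(u,u)\ne0$. Let $\Pi_{ab}=u_au_b/g(u,u)$, the
orthogonal projection onto $\mathbb Ru$. Choose $\w\in C^\infty(M)$ with
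\[
\w=0,\qquad \w_a=0,\qquad \w_{ab}=\Sch_{ab}-g_{ab}+\Pi_{ab}
\qquad\text{at }p;
\]
a quadratic form in coordinates centred at $p$, multiplied by a cutoff,
will do. By \eqref{laws}, the metric $\widehat g=e^{2\w}g$ satisfies
\[
\widehat g=g,\qquad\widehat\Cot=\Cot,\qquad\widehat\Sch=g-\Pi
\qquad\text{at }p.
\]
Thus at $p$ the endomorphism $\widehat A$ acts as $1$ on $\mathbb Ru$ and
as $1+t$ on $u^\perp$, so
\[
\det\widehat A=(1+t)^{n-1},\qquad
\widehat S^{ab}=\frac{g^{ab}+t\,\Pi^{ab}}{1+t}.
\]
Substituting in \eqref{div}, we obtain at $p$
\begin{align*}
\sum_{j=1}^n t^j\,\widehat V_j^b
&=t^2(1+t)^{n-3}(g^{ab}+t\,\Pi^{ab})(g^{cd}+t\,\Pi^{cd})\,\Cot_{acd}\\
&=t^3(1+t)^{n-3}\,\Cot^b{}_{cd}\,\Pi^{cd},
\end{align*}
since $g^{cd}\Cot_{acd}=0$ and $u^au^c\Cot_{acd}=0$ by \eqref{sym}.
Compare the coefficients of $t^k$. By Lemma~\ref{crit},
\[
0=\widehat V_k^b(p)=\binom{n-3}{k-3}\frac{\Cot^b{}_{cd}\,u^cu^d}{g(u,u)},
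\]
and the binomial coefficient is nonzero because $3\le k\le n$.

Hence $\Cot_{bcd}u^cu^d=0$ for every non-null $u$, and by continuity for
every $u$. So $\Cot$ is skew in its last two indices as well as its first
two, and the cyclic identity in \eqref{sym} reads $3\Cot_{abc}=0$. As $p$
and $g$ were arbitrary, every metric in $\cC$ has vanishing Cotton
tensor. The second law in \eqref{laws} now gives $\Wl_{abc}{}^d\w_d=0$
for all $\w$, so $\Wl=0$. By the Weyl--Schouten theorem, $\cC$ is locally
flat.
\end{proof}

\subsection{The action functional and the cases $k=1,2$}\label{action}

The same formulae recover the other known facts mentioned in the
introduction. Since $S^{cd}=g^{cd}+O(t)$ and $g^{cd}\Cot_{acd}=0$, the
right side of \eqref{div} is $O(t^3)$ for every metric. So $V_1=V_2=0$,
and $\s_1$ and $\s_2$ are variational in every conformal class.

Whenever $\s_k$ is variational, \eqref{homotopy} is an action for it.
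This includes the critical case $n=2k$, where it is the functional of
\cite{BV}. If $n\ne2k$, then putting $\eta=1$ in \eqref{hess} shows that
$(n-2k)^{-1}\int_M\s_k\,dv_g$ is an action, as in \cite{V}.

\end{document}
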